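# Rise and fall of the ZFC peak temperature in Brown's model: critical width of the volume distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field dependence of the temperature $T_{\max}$ at the peak of the zero-field-cooled (ZFC) magnetization of non-interacting, randomly oriented uniaxial particles is derived from Brown's Fokker–Planck equation, without a blocking hypothesis or a Langevin law. The results hold at any fixed damping and are asymptotically exact for large $L\simeq\ln(\tau_m/\tau_0)$, where $\tau_m$ is the measuring time and $\tau_0$ a microscopic time. For every fixed continuous volume distribution, a suitable field raises $T_{\max}$. For a log-normal distribution the effect sets in at the critical width $\sigma_c\sim\sqrt{2\ln L}/L$, and the curve $T_{\max}(H)$ is obtained explicitly on both sides of this threshold. At fixed width we determine the height and position of the maximum of $T_{\max}(H)$. It lies at a fraction $L^{-1/3+o(1)}$ of the anisotropy field.

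## 1. Introduction

In ferrofluids [1], dilute maghemite [2], ferritin [2,3] and FePt dispersions [4], a weak field moves the ZFC peak to higher temperatures and a stronger field moves it back. The first stage is surprising, because the field speeds up the relaxation of the particles. Resonant tunnelling [3] and a field-induced broadening of the barrier distribution [2] were both proposed as its cause.

A classical explanation is the non-linear response of the unblocked particles [5,6]. Kachkachi et al. [6] combined Gittleman's division into blocked and superparamagnetic particles [7] with a Langevin magnetization and the axially symmetric escape rate. They found numerically that $T_{\max}(H)$ has a maximum, which fades as the log-normal width $\sigma$ decreases. Zheng et al. [4] obtained the effect numerically from two-state kinetics with aligned axes, and pointed to the role of anisotropy. Suzuki et al. [8] explored a blocking model numerically and found the maximum for $\sigma>0.4$. Kinetic descriptions of ZFC curves are developed in [9].

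These studies do not determine which distributions show the effect, what sets the critical width, or where the maximum lies. Here we answer the three questions in the limit of long measuring time, starting from Brown's equation [10] with precession and random axes included.

Section 2 defines the model and collects the single-particle estimates, which are proved in the appendix. Sections 3, 4 and 5 take the questions in turn.

## 2. Brown's equation and the ZFC magnetization

Let $\mathbf e$, $\mathbf n$ and $\hat{\mathbf h}$ be unit vectors along the moment, the easy axis and the field. The energy in units of $k_BT$ is

$$E=-\alpha z^2-\xi\,\mathbf e\cdot\hat{\mathbf h},\qquad z=\mathbf e\cdot\mathbf n,\quad \alpha=\frac{KV}{k_BT},\quad \xi=2\alpha h,\quad h=\frac{M_sH}{2K}. \tag{2.1}$$

We write $c=\mathbf n\cdot\hat{\mathbf h}$ and $s=\sqrt{1-c^2}$. An overbar denotes the orientational average $\int_0^1dc$.

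Let $\eta>0$ be the damping parameter, $\gamma$ the gyromagnetic ratio, and $\tau_0=M_s(\eta+\eta^{-1})/\gamma K$. With time $t$ in units of $\alpha\tau_0$, observables evolve under Brown's backward operator on the sphere,

$$\mathcal Lf=\Delta f-\nabla E\cdot\nabla f+\eta^{-1}(\mathbf e\times\nabla E)\cdot\nabla f. \tag{2.2}$$

The protocol is the one underlying [6,7]. At each temperature the particle starts from zero-field equilibrium. The field is switched on, and the mean $m$ of $\mathbf e\cdot\hat{\mathbf h}$ is read after a time $\tau_m$, that is, at $t_m=\tau_m/\alpha\tau_0$. We define $L$ by

$$\tau_m=\frac{\sqrt\pi}{4}\,\tau_0L^{-1/2}e^{L}. \tag{2.3}$$

Thus $L$ is the reduced barrier at which the zero-field Néel time equals $\tau_m$.

Let $p(u)$ be the volume-weighted probability density of $u=\ln(V/V_0)$. Put

$$T_0=\frac{KV_0}{k_BL},\qquad y=\ln\frac T{T_0},\qquad x=2Lh,$$

so that $\alpha=Le^{u-y}$ and $\xi=xe^{u-y}$. The ZFC magnetization in units of $M_s$ is

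$$M(y)=\int p(u)\,\bar m(Le^{u-y},h)\,du. \tag{2.4}$$

By $T_{\max}=T_0e^{y_{\max}}$ we mean any temperature at which $M$ is largest in the range $T\ge T_0/L$. By $T_{\max}(0)$ we mean any limit point as $H\to0$ at fixed $\tau_m$.

Throughout, $\eta$ is fixed, $L\to\infty$, and $0<h\le h_0$, where $h_0$ is a small constant independent of $L$. The symbols $C$ and $\alpha_0$ denote large constants, and $C$ may change from line to line. We use three estimates from the appendix.

*Equilibrium.* For $\alpha\ge\alpha_0$ the equilibrium magnetization is

$$m_{eq}=A+O(h),\qquad A=c\tanh(\xi c)\,[1+O(h^2+\alpha^{-1})], \tag{2.5}$$

where $A$ is the part due to the unequal population of the wells. Let

$$G(\xi)=\int_0^1c\tanh(\xi c)\,dc$$

be the familiar magnetization of randomly oriented Ising moments [11]. At fixed $h$,

$$B\equiv\alpha\,\partial_\alpha\bar m_{eq}=\Big[\xi G'(\xi)+\frac{G(\xi)}{2\alpha}\Big][1+O(h+\alpha^{-1})]\qquad(\alpha\ge\alpha_0), \tag{2.6}$$

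$$\frac{\xi}{C(1+\alpha)^2}\le B\le C\xi\qquad(\text{all }\alpha). \tag{2.7}$$

*Relaxation.* Let $\lambda$ be the escape rate. Set $P=e^{-\lambda t_m}$ for $\alpha\ge L/2$, and $P=0$ otherwise. For all $\alpha$,

$$m=m_{eq}-AP+O\big(\xi(1+\alpha)e^{-L/16}\big). \tag{2.8}$$

With $w=\ln(\alpha/L)$ and $\epsilon=C(h^2+L^{-1}\ln L)$,

$$P\le e^{-L}\ \text{ if }\ w\le2h(c+s)-\epsilon,\qquad P\ge1-L^{-2}\ \text{ if }\ w\ge2h(c+s)+\epsilon. \tag{2.9}$$

*Weak-field rate.* As $\alpha\to\infty$, uniformly for $\xi\le\alpha^{1/3}$,

$$\lambda=\frac4{\sqrt\pi}\,\alpha^{3/2}e^{-\alpha}R(\xi,c)\,[1+o(1)],\qquad R(\xi,c)=\cosh(\xi c)\,I_0(\xi s). \tag{2.10}$$

Equation (2.10) combines Brown's longitudinal factor [10] with the transverse Bessel factor of Garanin et al. [12], and we claim no novelty for it.

## 3. Rise of $T_{\max}$ for an arbitrary distribution

Fix a continuous density $p$ and a value $x>0$. We first show that, uniformly in $T\ge T_0/L$,

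$$M(y)\to\Phi(y,x)=\int_{-\infty}^yp(u)\,G(xe^{u-y})\,du. \tag{3.1}$$

Particles with $\alpha>e^{L/40}$ have vanishing weight, and for the others the error in (2.8) tends to zero. Take $\delta>0$. For $w\ge\delta$, Eqs. (2.5) and (2.9) give $\bar m\to0$. For $w\le-\delta$ they give $\bar m-G(\xi)\to0$ when $\alpha\ge\sqrt L$. When $\alpha<\sqrt L$ both terms are $O(\xi)=o(1)$, by (2.7). The weight of $|w|<\delta$ tends to zero with $\delta$, uniformly in $y$. This proves (3.1).

Since $\Phi$ is continuous and vanishes at $y=\pm\infty$, every limit point of $y_{\max}$ maximizes $\Phi$. Moreover,

$$\partial_y\Phi=G(x)p(y)-\int_{-\infty}^yp(u)\,\xi G'(\xi)\,du=\int_{-\infty}^yG(xe^{u-y})\,dp(u), \tag{3.2}$$

where the last form holds when $p$ has bounded variation.

Let $u_+\le\infty$ be the upper end of the support of $p$. By (3.2), $\partial_y\Phi<0$ for $y\ge u_+$, so at each $x$ the maximizers form a compact set strictly below $u_+$. As $x\to\infty$, however, $\Phi$ increases to $\frac12\int_{-\infty}^yp$, which forces the maximizers to tend to $u_+$. We conclude:

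> *For every continuous distribution and every $x_1>0$ there is an $x_2>x_1$ such that $\liminf_{L\to\infty}T_{\max}(x_2)/T_{\max}(x_1)>1$. If the volumes are unbounded, this ratio can be made arbitrarily large.*

More can be said for single-peaked distributions, such as the log-normal, gamma and Weibull laws:

> *If $p$ is also unimodal, $\Phi$ has exactly one peak $y_\infty(x)$. The limiting temperature $T_{\max}=T_0e^{y_\infty(x)}$ increases strictly with $x$, and $T_{\max}/x$ does not increase.*

The proof is a sign-change argument of the kind used in the theory of total positivity [13]. From $G=\xi^{-2}\int_0^\xi a\tanh a\,da$ we have

$$\frac{\xi G'}{G}=\Big[\int_0^1c\,\frac{\tanh\xi c}{\tanh\xi}\,dc\Big]^{-1}-2.$$

The ratio in the integrand increases with $\xi$, because $d\ln\tanh a/d\ln a=2a/\sinh2a$ decreases. Hence $\xi G'/G$ decreases strictly.

Let $u_0$ be a mode of $p$, and define

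$$\Psi(y,X)=\int_{-\infty}^y\frac{G(Xe^u)}{G(Xe^{u_0})}\,dp(u).$$

The integrand increases strictly with $X$ for $u<u_0$, where $dp\ge0$. It decreases for $u>u_0$, where $dp\le0$. So for $y\ge u_0$, the function $\Psi$ increases strictly with $X$ and does not increase with $y$.

By (3.2), $\partial_y\Phi$ has the sign of $\Psi(y,xe^{-y})$. This quantity is non-negative below $u_0$, positive at $u_0$, and strictly decreasing afterwards. It therefore has one zero above $u_0$, and that zero moves to the right as $x$ grows. Along the zero, $X=xe^{-y}$ cannot decrease, since $\Psi$ would then become negative. This completes the proof.

Thus no fixed width is too small to produce the effect when $\tau_m$ is long enough. A critical width must depend on the measuring time.

## 4. Critical width of the volume distribution

From now on $p$ is Gaussian with mean $0$ and variance $\sigma^2$. Weighting a log-normal law by a power of $V$ does not change its width, so $\sigma$ is the parameter used in [6,8]. Equation (2.8) gives

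$$M=M_{eq}-D+O(xe^{-y}e^{-L/20}),\qquad D(y)=\int p(y+w)\,\overline{AP}\,dw\ge0, \tag{4.1}$$

where $-M_{eq}'(y)=\int pB\,du>0$. The same error bound holds for $M'$, because the derivative can be placed on $p(y+w)$.

Let

$$\sigma=\rho\,\frac{\sqrt{2\ln L}}{L},\qquad \kappa=\frac1\rho,\qquad N_\kappa(x)=\int_0^1\frac{c\tanh(xc)}{R(x,c)^{\kappa}}\,dc,$$

with $\rho>0$ fixed. Our main result is the following.

> *Uniformly for bounded $x$,*
> $$L\ln\frac{T_{\max}(H)}{T_{\max}(0)}\to F_\rho(x)=\rho\ln\frac{N_\kappa(x)}{xG'(x)}. \tag{4.2}$$
> *The left side tends to $-\infty$ whenever $x\to\infty$ with $h\le h_0$. If $\rho\le1$, then $F_\rho(x)<0$ for every $x>0$. If $\rho>1$, then $F_\rho$ first rises, attains a positive maximum, and tends to $-\infty$. The critical width is therefore*
> $$\sigma_c\sim\frac{\sqrt{2\ln L}}{L}. \tag{4.3}$$

*Shape of the peak.* Suppose first that $x$ is bounded. All estimates are then uniform down to $x\to0$ after division by $x$. Since $\sigma\to0$, Eqs. (2.5)–(2.7) give, for $y\to0$,

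$$M_{eq}=G(x)[1+o(1)],\qquad -M_{eq}'=xG'(x)[1+o(1)]. \tag{4.4}$$

Define $y_L>0$ by $p(y_L)=1$. Then $y_L\sim\sigma\sqrt{2\ln L}\to0$ and $y_L/\sigma^2L\to\kappa$. Put $y=y_L+r/L$ and $w=v/L$. For fixed $r$ and $v$ we have $\alpha=L+v+o(1)$, so (2.3) and (2.10) give

$$p(y+w)\to e^{-\kappa(r+v)},\qquad P\to\exp[-R(x,c)e^{-v}].$$

Dominated convergence applies. Indeed, $p(y+w)\le p(y)e^{-yv/\sigma^2L}$ and $A\le Cxe^{v/L}$, while $P\le\exp(-e^{|v|/2}/C)$ for $v<0$. Using $\int e^{-\kappa v}\exp(-Re^{-v})\,dv=\Gamma(\kappa)R^{-\kappa}$, we obtain, uniformly for bounded $r$,

$$L[M(y)-M_{eq}(y_L)]=-r\,xG'(x)-\Gamma(\kappa)N_\kappa(x)e^{-\kappa r}+o(x). \tag{4.5}$$

The leading expression is strictly concave in $r$, with its maximum at

$$r=\rho\ln\Gamma(1+\kappa)+F_\rho(x).$$

Since $F_\rho(0^+)=0$, Eq. (4.2) follows once we know that the global maximum has bounded $r$.

*Absence of a higher peak.* Fix $\delta>0$. For $y\ge\delta$ we have $M\le G(xe^{-\delta})+o(x)$. For $y\le-\delta$ we have $M=o(x)$: the particles with $w<\delta/2$ have weight $o(1)$ and $\bar m=O(x)$, and by (2.9) the others contribute $O(x/L)$. As $M(y_L)=G(x)+o(x)$, it follows that $y_{\max}\to0$.

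If $y\to0$ and $r\to+\infty$, then (4.4) and $D\ge0$ send the left side of (4.5), divided by $x$, to $-\infty$.

Now let $y\to0$ and $r\to-\infty$. For $\alpha\ge L$ we have $P\ge1/C$ by (2.9) and (2.10). Up to the error in (4.1), therefore,

$$M(y)-M_{eq}(y_L)\le x\Big[C(y_L-y)-\frac1C\int_y^\infty p\Big].$$

The ratio $(y_L-y)^{-1}\int_y^\infty p$ diverges. For $y\le0$ this is because the integral is at least $\frac12$. For $y>0$ the ratio is at least $\frac12p\big(\frac{y+y_L}2\big)\to\infty$. The limit is again $-\infty$, so $r$ is bounded at the global maximum.

*Larger fields.* Write $a=xc$ and $b=xs$. Since $I_0(x)$ is the average over $\varphi$ of $\cosh(a\cos\varphi)\,e^{b\sin\varphi}$,

$$R(x,c)\ge I_0(x)\ge1. \tag{4.6}$$

Let $x\to\infty$ and fix $r$. By (2.6), $M_{eq}(y-1/L)-M_{eq}(y)\ge1/(CLx^2)$. To bound $D$ we distinguish two cases.

- If $x\le L^{1/4}$, then (2.10) and (4.6) give $P\le\exp(-e^{x/4+|v|/2}/C)$ for $v<0$, and $P\le\exp(-e^{x/8}/C)$ for $0\le v\le x/16$.
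- If $x\ge L^{1/4}$, then $\epsilon\le h/2$ for small $h_0$, and (2.9) gives $P\le e^{-L}$ for $v\le x/2$.

In both cases the exponential bound on $p$ controls the remaining values of $v$, and $LD(y-1/L)\le Ce^{-x/C}$. Hence $M(y-1/L)$ exceeds every value of $M$ to the right of $y$. As $r$ is arbitrary, $L(y_{\max}-y_L)\to-\infty$.

*Sign of $F_\rho$.* At small $x$,

$$G=\tfrac x3\big(1-\tfrac15x^2+\dots\big),\quad xG'=\tfrac x3\big(1-\tfrac35x^2+\dots\big),\quad \ln R=x^2\big(\tfrac12c^2+\tfrac14s^2\big)+\dots$$

With the weight $3c^2dc$, the mean of $\frac12c^2+\frac14s^2$ is $\frac3{10}+\frac1{10}$. Therefore

$$F_\rho(x)=\tfrac25(\rho-1)x^2+O(x^4). \tag{4.7}$$

At large $x$ we have $xG'\sim\pi^2/12x^2$, and (4.6) gives $F_\rho\to-\infty$. This settles the case $\rho>1$.

For $\rho\le1$ we have $N_\kappa\le N_1$, so it suffices to prove $N_1<xG'$ for all $x>0$. We write

$$N_1-xG'=x\int_0^1c^2\,\omega\,\Big[\frac{\sinh a}a-I_0(b)\Big]dc,\qquad\omega=\frac1{\cosh^2\!a\;I_0(b)}, \tag{4.8}$$

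and use the identity

$$\int_0^1c^2\,\frac{\sinh xc}{xc}\,dc=\int_0^1c^2I_0(xs)\,dc.$$

The identity holds because, on integrating term by term, the coefficient of $x^{2k}$ on either side is $1/[(2k+3)(2k+1)!]$.

The bracket in (4.8) thus has zero weighted mean. It increases with $c$, so it changes sign once, from negative to positive. At fixed $x$, the inequality $I_1(b)\le bI_0(b)/2$ gives

$$\frac{d\ln\omega}{da}\le-2\tanh a+\frac a2<0\qquad(0<a\le\sqrt{15}).$$

Subtracting from $\omega$ its value at the sign change shows that (4.8) is negative for $x^2\le15$.

For $x^2\ge15$ we use (4.6) and the first four terms of the series for $I_0$:

$$x^2N_1\le\frac12\Big(\frac1{x^2}+\frac14+\frac{x^2}{64}+\frac{x^4}{2304}\Big)^{-1}<0.78.$$

In the same range,

$$x^3G'=\int_0^x\frac{a^2\,da}{\cosh^2a}\ge\frac{\pi^2}{12}-(2x^2+2x+1)e^{-2x}>0.80.$$

This completes the proof of (4.3).

The maximum appears continuously at the threshold. Expanding (4.8) gives $F_1=-\frac3{140}x^4+O(x^6)$. Together with (4.7), this shows that as $\rho\downarrow1$ the maximum of $F_\rho$ lies at $x^2\sim\frac{28}3(\rho-1)$ and has height $\frac{28}{15}(\rho-1)^2$ to leading order.

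The calculation leading to (4.5) can also be applied to the model of [6]. There $P$ is a sharp step, $R=\cosh x$, and $G$ is replaced by $\ell(x)=\coth x-1/x$. In place of $F_\rho$ one finds

$$\rho\ln\frac{\ell}{x\ell'}-\ln\cosh x=\Big(\frac{2\rho}{15}-\frac12\Big)x^2+O(x^4).$$

That model therefore overestimates the width needed for an initial rise by the asymptotic factor $15/4$.

## 5. Position and height of the maximum in $T_{\max}$

For fixed $\sigma$, the function $y_\infty(x)$ of section 3 increases without bound. The turnover must therefore occur at $x\gg1$. Define

$$\zeta=\Big[2\ln\Big(\sqrt{\frac2\pi}\,\frac L\sigma\Big)\Big]^{1/2},\qquad y_*=\sigma\zeta-\sigma^2,\qquad h_*=\Big[\frac{\pi^2\sigma\,e^{\sigma\zeta+\sigma^2/2}}{16\,\zeta L}\Big]^{1/3}. \tag{5.1}$$

Note that $e^{y_*}=L^{o(1)}$ and $h_*=L^{-1/3+o(1)}$. We shall prove the following.

> *For fixed $\sigma>0$, and $h/h_*$ in any compact subset of $(0,\infty)$,*
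> $$\ln\frac{T_{\max}}{T_0}=y_*-\frac83h-\frac43\frac{h_*^3}{h^2}+o(h_*). \tag{5.2}$$
> *The largest $T_{\max}$ in $0<h\le h_0$ is reached at $h=h_*[1+o(1)]$, and equals $T_0\exp[y_*-4h_*+o(h_*)]$.*

We study the ratio $Q=D'/M'_{eq}$. By (2.7), $-M_{eq}'\ge xe^{-y}/CL^2$ for $y\ge0$, so the error in (4.1) is exponentially small in comparison. To that accuracy, $M'$ has the sign of $Q-1$.

For $y\ge1$ we have $p'(y+w)<0$ on $w\ge-\epsilon$. Inserting (2.5) and (2.9) into $D'=\int p'(y+w)\overline{AP}\,dw$ gives, with the same negligible error,

$$-D'\le\min\Big\{\tfrac12(1+C\epsilon)\,p(y+2h-\epsilon),\ Cx\,p(y-1)\Big\}. \tag{5.3}$$

The first bound uses $c+s\ge1$ and the second uses $A\le C\xi$.

Two ranges can be excluded at once.

- If $y\ge2y_*$, then $Q\le CL^2e^yp(y-1)\to0$.
- If $x\le L^{1/4}$ and $y_*-1\le y\le2y_*$, then (2.6) gives $-M_{eq}'\ge\min(1,x)L^{-1/2-o(1)}$. Equation (5.3) gives $-D'\le\min(1,x)L^{-1+o(1)}$, so again $Q\to0$.

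Hence $y_{\max}\le2y_*$ always, and $y_{\max}\le y_*-1$ when $x\le L^{1/4}$.

Now let $x\ge L^{1/4}$ and $1\le y\le2y_*$, and put $\delta=y-y_*$. Apart from a weight smaller than any power of $1/L$, all particles have $\alpha\ge\sqrt L$ and $\xi\ge L^{1/8}$. For these, (2.6) becomes

$$B=\Big[\frac1{4\alpha}+\frac{\pi^2}{12\xi^2}\Big][1+O(h+L^{-1/2})].$$

Averaging over the Gaussian gives

$$-M_{eq}'=\frac{e^{y+\sigma^2/2}}{4L}(1+Ye^\delta)[1+O(h+L^{-1/2})],\qquad Y=\frac{4\zeta}{3\sigma}\frac{h_*^3}{h^2}. \tag{5.4}$$

The definitions (5.1) also give

$$\tfrac12p(y)=\frac{e^{y+\sigma^2/2}}{4L}\exp\Big(-\frac{\zeta\delta}\sigma-\frac{\delta^2}{2\sigma^2}\Big). \tag{5.5}$$

For $\delta\ge-1$, Eqs. (5.3)–(5.5) and $\epsilon\le h/2$ imply

$$\ln Q\le-\frac\zeta\sigma(\delta+h)-\ln(1+Y/e)+O(L^{-1/2}). \tag{5.6}$$

Consequently $y_{\max}\le y_*-5h_*$ whenever $h/h_*$ is sufficiently large or sufficiently small. For fixed $h$, Eq. (5.6) also gives $y_{\max}\le y_*-h/2$, so $T_{\max}$ falls back by a finite factor.

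It remains to treat $h$ of order $h_*$. Then $\epsilon y$, $h^2y^2$ and $x^{-2}$ are all $o(h)$. Using both parts of (2.9),

$$-D'=[1+o(h)]\int_0^1c\,p\big(y+2h(c+s)\big)\,dc=\tfrac12p(y)\exp\Big[-\frac{8hy}{3\sigma^2}+o(h)\Big],$$

because $\int_0^12c(c+s)\,dc=\frac43$. Therefore

$$\ln Q=-\frac{\zeta\delta}\sigma-\frac{\delta^2}{2\sigma^2}-\frac{8hy}{3\sigma^2}-\ln(1+Ye^\delta)+O(h).$$

Since $|\delta|\le\sigma\zeta$, the first two terms together have the sign of $-\delta$ and magnitude at least $\zeta|\delta|/2\sigma$. The other terms are $O(\zeta h_*)$. Thus $\ln Q$ can vanish only for $\delta=O(h_*)$, and there

$$\frac\sigma\zeta\ln Q=-\delta-\frac83h-\frac43\frac{h_*^3}{h^2}+o(h_*).$$

So on $y\ge1$ the magnetization increases up to the value (5.2) and decreases beyond it. On $y\le1$ it stays below $\frac12$ by a fixed amount, by (2.9) with $h\to0$, whereas $M(y_*)\to\frac12$. This proves (5.2). Maximizing over $h$ gives the stated position and height.

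The term $1/4\alpha$ in $B$ describes thermal motion inside the wells. It is this motion that stops the growth of $T_{\max}$ and fixes $y_*$, and it is absent from a two-state description such as [4].

## 6. Conclusion

The rise and fall of the ZFC peak temperature follow from Brown's equation for independent particles. The non-linear mechanism of [5,6] is thereby confirmed without their modelling assumptions. At long measuring times the rise occurs for every continuous distribution. For log-normal assemblies the threshold is given by (4.3), the curve near threshold by (4.2), and the maximum at fixed width by (5.1) and (5.2).

The damping enters these results only through $\tau_0$. The precise form of the escape rate is irrelevant at fixed width, as suggested in [6], but it matters at threshold. There the Bessel factor of [12] supplies one quarter of the negative term in (4.7).

The results are asymptotic, and we have not bounded their errors numerically at laboratory values of $L$. The material parameters of [6] correspond to $L\approx29$. The leading term (4.3) is then $\sigma_c\approx0.09$, and the corresponding value for the Langevin blocking model is about $0.33$. For the same $L$ and $\sigma=0.85$, Eq. (5.1) gives $h_*\approx0.45$. This is not small, so section 5 should not be used to fit such samples. Fields above $h_0$, continuous heating ramps and interparticle interactions are not covered.

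## Appendix: Obtaining the single-particle response from the Fokker–Planck equation

The use of a trial function for the slow mode is standard in the theory of metastability; see [14] for non-reversible diffusions. Here the saddle degenerates into a circle as $h\to0$, so we give direct estimates that are uniform in $h$ and $c$.

Let $d\mu=e^{-E}d\Omega/Z$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The precession term in (2.2) is antisymmetric, so

$$-\langle f,\mathcal Lf\rangle=\mathcal E(f)\equiv\int|\nabla f|^2d\mu.$$

Let $\mathcal H$ be the space of real functions of zero mean. Unless stated otherwise, $\alpha\ge\alpha_0$.

**(a) Equilibrium.** Let $Z_\pm$ and $m_\pm$ be the partition functions and mean magnetizations of the hemispheres $\pm z>0$. For small $h$, each hemisphere has a unique non-degenerate energy minimum $\mathbf e_\pm$. Laplace's method with parameters gives

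$$Z_\pm=\frac\pi\alpha\,e^{\alpha\Theta(\pm\mathbf h,\nu)}=\frac\pi\alpha\,e^{\alpha\pm\xi c+O(\alpha h^2+\nu)},\qquad \mathbf h=h\hat{\mathbf h},\quad\nu=1/\alpha, \tag{A.1}$$

with $\Theta$ smooth up to $\nu=0$.

By symmetry about $\mathbf n$, the odd part of $\Theta$ is $2hc\beta$, with $\beta$ smooth and even in $\mathbf h$. At $h=0$, $\beta$ is the mean of $|z|$, so $\beta=1-\nu/2+O(h^2+\nu^2)$. Hence

$$m_{eq}=\frac{m_++m_-}2+A,\qquad A=c\,\partial_h(h\beta)\tanh(\xi c\beta), \tag{A.2}$$

and the first term is $h$ times a smooth function. This proves (2.5).

Applying $\alpha\partial_\alpha$ to (A.2) gives

$$\Big[\xi c^2\,\mathrm{sech}^2(\xi c\beta)+\frac\nu2\,c\tanh(\xi c\beta)\Big][1+O(h^2+\nu)]+O(h\nu).$$

Both $\xi G'/G$ and $\xi G''/G'$ are bounded. After averaging over $c$ we may therefore replace $\beta$ by $1$ with the same relative error. Since $h\le C(h+\nu)G(\xi)$, we obtain (2.6), and hence (2.7) for $\alpha\ge\alpha_0$.

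For $\alpha\le\alpha_0$, the function $\bar m_{eq}$ is smooth and odd in $\xi$, with initial slope exactly $1/3$. So $B=\xi/3+O(\xi^3)$, which completes (2.7) for small $h_0$.

**(b) Fast modes.** Substituting $f=Fe^{E/2}$ and integrating by parts gives $\mathcal E(f)\ge\int Wf^2d\mu$, where

$$W=\tfrac14|\nabla E|^2+\alpha(1-3z^2)-\xi\,\mathbf e\cdot\hat{\mathbf h}\ge-C\alpha.$$

On $|z|\le\frac12$ we have $W\ge\alpha/8$. On $|z|\ge\frac12$ we have $|\nabla E|\ge\alpha\,\mathrm{dist}(\mathbf e,\{\mathbf e_\pm\})/C$. Thus $W\ge\alpha/8$ outside two caps of radius $k\alpha^{-1/2}$ centred at $\mathbf e_\pm$, for a fixed large $k$. It follows that

$$\frac\alpha8\|f\|^2\le\mathcal E(f)+C\alpha\int_{\rm caps}f^2d\mu.$$

The energy varies by $O(1)$ on each cap. If $f$ has zero area average on both caps, the Poincaré inequality bounds the last term by $C\mathcal E(f)$. For such $f$,

$$\mathcal E(f)\ge g\|f\|^2,\qquad g=\alpha/C. \tag{A.3}$$

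Every plane in $\mathcal H$ contains a unit vector whose two cap averages are equal. Subtracting that common value and applying (A.3) shows that this vector has $\mathcal E\ge g$. Hence, for every orthonormal pair in $\mathcal H$,

$$\mathcal E(f_1)+\mathcal E(f_2)\ge g. \tag{A.4}$$

**(c) The slow mode.** Let $\vartheta(z)$ be a smooth even cutoff, equal to $1$ for $|z|\le\frac14$ and to $0$ for $|z|\ge\frac12$. Define an odd function $q(z)$ by

$$q'=\mathcal N\,\frac{\vartheta\,e^{-\alpha z^2}}{1-z^2},\qquad q(1)=1,$$

so that $\mathcal N\sim2\sqrt{\alpha/\pi}$. In zero field $\mathcal Lq=\mathcal N\vartheta'e^{-\alpha z^2}$, and the field adds at most $C\xi|q'|$. With

$$S=\frac{\mathcal N^2}Z\int_{|z|\le1/2}e^{-\alpha z^2+\xi\mathbf e\cdot\hat{\mathbf h}}\,d\Omega\le\frac{C\alpha}Z\,e^{\xi s+\alpha h^2},$$

we therefore have $\mathcal E(q)\le CS$. Both $\|\mathcal Lq\|^2$ and $\|\mathcal L^*q\|^2$ are at most $C(1+\xi)^2S$.

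The function $\mathrm{sgn}\,z$ has variance $4Z_+Z_-/Z^2$. For small $h_0$, the quantity $\|q-\mathrm{sgn}\,z\|^2\le Ce^{\alpha/4+\xi}/Z$ is at most $e^{-\alpha/2}$ times this variance. Let $\hat q$ and $\chi$ be $q$ and $\mathrm{sgn}\,z$, centred and normalized. Then $\|\hat q-\chi\|\le Ce^{-\alpha/4}$, and (A.1) gives

$$\mathcal E(\hat q),\ \|\mathcal L\hat q\|^2,\ \|\mathcal L^*\hat q\|^2\ \le\ e^{-\alpha+\xi(c+s)+C(\alpha h^2+\ln\alpha)}\le e^{-\alpha/2}. \tag{A.5}$$

Let $\Pi$ project onto the orthogonal complement of $\hat q$ in $\mathcal H$. On that subspace (A.4) gives $\mathcal E(f)\ge\frac34g\|f\|^2$. For real $|l|\le g/4$, the Lax–Milgram theorem then gives a solution $f_l$ in the subspace of

$$\Pi(-\mathcal L-l)f_l=\Pi\mathcal L\hat q.$$

It is continuous in $l$, and $\|f_l\|\le2\|\mathcal L\hat q\|/g$. The function $\hat q+f_l$ is an eigenfunction of $-\mathcal L$ with eigenvalue $l$ exactly when $l=\mathcal E(\hat q)-\langle\mathcal L^*\hat q,f_l\rangle$. The intermediate value theorem supplies a root $\lambda$, with

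$$|\lambda-\mathcal E(\hat q)|\le\frac2g\,\|\mathcal L\hat q\|\,\|\mathcal L^*\hat q\|. \tag{A.6}$$

For $\xi\le\alpha^{1/3}$, both $S$ and $\mathcal E(q)$ equal $8\sqrt{\pi\alpha}\,I_0(\xi s)Z^{-1}[1+o(1)]$. The relative error in (A.6) is then $O((1+\xi)^2/\alpha)\to0$. Thus

$$\lambda\sim2\sqrt{\pi\alpha}\,I_0(\xi s)\,(Z_+^{-1}+Z_-^{-1}),$$

which is (2.10).

For general $h\le h_0$, let $\phi,\phi^*\in\mathcal H$ be normalized eigenfunctions of $-\mathcal L$ and $-\mathcal L^*$ with eigenvalue $\lambda$. The second exists by the Fredholm alternative. Both have $\mathcal E=\lambda$, so $\lambda>0$. Moreover,

$$\tfrac34g\|\Pi\phi\|^2\le\mathcal E(\Pi\phi)\le2\lambda+2\mathcal E(\hat q),$$

and likewise for $\phi^*$. With suitable signs,

$$\|\phi-\chi\|+\|\phi^*-\chi\|\le Ce^{-\alpha/4}. \tag{A.7}$$

**(d) Lower bound on the rate.** Let $2d$ be the difference between the two cap averages of $\phi$. Applying (A.3) to $\phi-dq$, minus a constant, gives

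$$1\le2d^2\,\mathrm{Var}\,q+\frac4g\,[\lambda+d^2\mathcal E(q)].$$

Hence $d^2\,\mathrm{Var}\,q\ge\frac13$, and so $d^2\ge Z/CZ_-$.

Both minima lie on the meridian that runs from $\mathbf n$ to $-\mathbf n$ through $\hat{\mathbf h}$ (any meridian if $s=0$). Let $\Sigma$ be its neighbourhood of radius $k\alpha^{-1/2}$. Using $\sqrt{1-z^2}\ge1-z^2$ in (2.1), one finds $E\le-\xi s+C(\alpha h^2+1)$ on $\Sigma$.

The set $\Sigma$ is uniformly bi-Lipschitz equivalent to a convex planar region of bounded diameter, so its Poincaré constant is bounded. Each cap has area of order $1/\alpha$. Therefore

$$d^2\le C\alpha\int_\Sigma|\nabla\phi|^2d\Omega\le C\alpha Z\,e^{-\xi s+C\alpha h^2}\lambda.$$

Together with (A.1), (A.5) and (A.6), this gives

$$\ln\lambda=-\alpha[1-2h(c+s)]+O(\alpha h^2+\ln\alpha). \tag{A.8}$$

Since $\ln t_m=L-\ln\alpha+O(\ln L)$, Eq. (2.9) follows when the constant in $\epsilon$ is large enough.

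**(e) Time dependence.** Let $f=\mathbf e\cdot\hat{\mathbf h}-m_{eq}$, and consider the parallelogram spanned by $e^{t\mathcal L}f$ and $e^{t\mathcal L}\phi=e^{-\lambda t}\phi$. The logarithmic derivative of its area is minus the trace of $\mathcal E$ on its plane, which is at most $-g$ by (A.4). The part of $e^{t\mathcal L}f$ orthogonal to $\phi$ is therefore $O(e^{-(g-\lambda)t})$. Taking the scalar product with $\phi^*$ determines the remaining part:

$$e^{t\mathcal L}f=e^{-\lambda t}\,\frac{\langle f,\phi^*\rangle}{\langle\phi,\phi^*\rangle}\,\phi+O(e^{-gt/2}).$$

Let $j$ be the density of the zero-field equilibrium state relative to $\mu$. Then $|j-1|\le2\xi e^{2\xi}$ and $m(t)-m_{eq}=\langle j-1,e^{t\mathcal L}f\rangle$. The initial state gives each hemisphere the weight $\frac12$, so by (A.2)

$$\langle j-1,\chi\rangle\langle\chi,f\rangle=\tfrac12(m_++m_-)-m_{eq}=-A.$$

Using (A.7), with $h_0\le1/64$, we obtain

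$$m(t)=m_{eq}-[A+O(he^{-\alpha/8})]\,e^{-\lambda t}+O(he^{\alpha-gt/2}). \tag{A.9}$$

At $t=t_m$ we have $gt\ge e^L/C\sqrt L$. Three ranges of $\alpha$ now give (2.8).

- For $\alpha_0\le\alpha\le e^{L/2}$ it follows from (A.9). When $\alpha<L/2$, Eq. (A.8) gives $\lambda t_m\ge e^{L/4}$, so the slow term is absorbed in the error.
- For $\alpha\le\alpha_0$ the energy is bounded, and the Poincaré inequality on the sphere gives $|m-m_{eq}|\le C\xi e^{-t_m/C}$.
- For $\alpha>e^{L/2}$ it suffices that $A\le C\xi$ and $|m-m_{eq}|\le2\min(1,\sup|j-1|)\le C\xi$.
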